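\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Exs}[equation]{Examples}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\wedge}
\newcommand{\ep}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Existence of locally conformally hypersymplectic structures on 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A triple of 2-forms on a 4-manifold is locally conformally hypersymplectic if, after multiplication by a locally defined positive function, all its non-trivial linear combinations are symplectic. This paper combines $h$-principles for closed forms, characteristic classes and an explicit twisted contact sphere to solve the existence problem for such triples. A closed, connected, oriented 4-manifold is shown to carry one, with any prescribed non-exact Lee form and any prescribed twisted cohomology classes, if and only if it is spin and $2\chi+3\sign=0$. Together with the recent proof of Donaldson's hypersymplectic conjecture, this determines all closed 4-manifolds with such a structure. Every finitely presented group with infinite abelianisation is the fundamental group of one of them.
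\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be an oriented 4-manifold. A triple of 2-forms $\omega=(\omega_1,\omega_2,\omega_3)$ on $X$ is termed \emph{definite} if $(\sum v_i\omega_i)^2>0$ for every non-zero $v\in\R^3$, and \emph{hypersymplectic} if it is also closed. A definite triple is termed \emph{locally conformally hypersymplectic} if there is a closed 1-form $\theta$, its \emph{Lee form}, such that
\[
d_\theta\omega_i:=d\omega_i-\theta\w\omega_i=0,\qquad i=1,2,3.
\]
Equivalently, $\omega$ is locally a positive function times a hypersymplectic triple. This paper decides which closed 4-manifolds admit such structures.

Earlier work points in two directions. Donaldson \cite[Question 3]{D1} asked whether every closed hypersymplectic 4-manifold is hyperk\"ahler, and hence a torus or a K3 surface. The preprint \cite{O} answers this affirmatively. Rigidity persists for non-exact Lee forms provided that $\omega_i\w\omega_j$ is a multiple of $\delta_{ij}$: the structure is then hyperhermitian, and Boyer \cite{B} showed that the only further closed examples are Hopf surfaces. A single locally conformally symplectic form, by contrast, is flexible. Eliashberg and Murphy \cite{EMu} constructed one on every closed almost symplectic manifold with $b_1>0$, and Bertelson and Meigniez \cite{BM} extended this to general non-zero Lee classes.

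These existence theorems cannot be applied to a triple one form at a time. Once $\omega_2$ and $\omega_3$ are chosen, $\omega_1$ has to tame a fixed almost complex structure, which is a convex condition. The closed examples with non-exact Lee form which I know from the literature all come from the contact spheres of Geiges and Gonzalo \cite{GG}, and so fibre over the circle. The main result is that the only obstructions are nevertheless the evident characteristic classes.

\begin{Thm}\label{main}
Let $X$ be a closed, connected, oriented 4-manifold and let $\theta$ be a closed, non-exact 1-form on $X$. Then $X$ admits a locally conformally hypersymplectic triple with Lee form $\theta$ if and only if $X$ is spin and $2\chi(X)+3\sign(X)=0$. In that case the three classes $[\omega_i]\in H^2(\Omega^\bullet(X),d_\theta)$ may be prescribed arbitrarily.
\end{Thm}

Combining this with \cite{O}, which is used nowhere else in the paper, gives a complete list.

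\begin{Cor}\label{list}
A closed, connected, oriented 4-manifold admits a locally conformally hypersymplectic triple if and only if it is a K3 surface with its complex orientation, or it is spin with $2\chi+3\sign=0$ and $b_1>0$.
\end{Cor}

\begin{Cor}\label{groups}
Every finitely presented group with infinite abelianisation is the fundamental group of a closed locally conformally hypersymplectic 4-manifold.
\end{Cor}

Theorem \ref{main} is deduced from the following relative statement.

\begin{Thm}\label{rel}
Let $X$ be a compact, oriented 4-manifold, let $A\supset\partial X$ be a closed subset with $X\setminus A$ connected, and let $\theta$ be a closed 1-form on $X$ which is not exact on $X\setminus A$. Suppose that $X$ carries a definite triple which equals $d_\theta\lambda^0$ near $A$, for some triple of 1-forms $\lambda^0$. Then there is a triple of 1-forms $\lambda$ on $X$, equal to $\lambda^0$ near $A$, such that $d_\theta\lambda$ is definite.
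\end{Thm}

I make no claim that $d_\theta\lambda$ is homotopic to the given definite triple, since the construction includes a twist of Lutz type.

The proof has three parts. In \S\ref{s3}, standard $h$-principles give a $d_\theta$-exact triple which is definite except near finitely many families of holomorphic annuli, around which $\theta$ has non-zero period. In \S\ref{s4}, a contact sphere is built on a solid cylinder, with one of its forms having negative integral around some boundary circles. In \S\ref{s5}, the failure of definiteness is concentrated on finitely many of the annuli and removed by inserting cones over this contact sphere. The topological consequences are drawn in \S\ref{s6}.

\section{Preliminaries}

\subsection{Linear algebra of definite triples}

Call $\Omega=\omega_2+i\omega_3$ a \emph{positive pair} on oriented $\R^4$ if all non-trivial real combinations of $\omega_2,\omega_3$ have positive square. After a real linear change of $\omega_2,\omega_3$ one has $\Omega\w\Omega=0$, so $\Omega$ is of type $(2,0)$ for a complex structure $J$. The $J$-complex lines are exactly the 2-planes on which $\Omega$ vanishes. The orthogonal complement of $\omega_2,\omega_3$ for the wedge product consists of the real $(1,1)$-forms. Therefore:
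\begin{equation}\label{tame}
(\omega_1,\Omega)\text{ is definite}\iff\omega_1\text{ is non-zero on every complex line.}
\end{equation}

Next, as in \cite{D2}, write a triple on $\R_t\times\R^3$ as $dt\w b+\rho$, where $b$ and $\rho$ are triples of forms on $\R^3$. If it is definite, then $\rho$ is a \emph{framing}, i.e.\ a basis of $\Lambda^2(\R^3)^*$. Fix $\mathrm{vol}\in\Lambda^3(\R^3)^*$ with $dt\w\mathrm{vol}>0$. For a framing $\rho$, define 1-forms $e_i$ by $e_i\w\rho_j=\delta_{ij}\mathrm{vol}$. The triple then takes the form
\begin{equation}\label{slice}
\omega=dt\w Be+\rho,\qquad \omega_i\w\omega_j=(B_{ij}+B_{ji})\,dt\w\mathrm{vol},
\end{equation}
for a $3\times3$ matrix $B$. It is definite precisely when $B+B^T>0$.

\begin{Lem}\label{degen}
Let $\Omega$ be a positive pair and let $\sigma\neq0$ be a 2-form whose kernel is a 2-plane $V$ with $\Omega|_V=0$. Orient $V$ so that $\sigma$ wedged with an area form of $V$ is positive. There is a constant $C$, uniform over compact families of such data, such that $(\sigma+\xi,\Omega+\Xi)$ is definite whenever
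\[
|\xi|,\,|\Xi|\le\delta\le 1/C\qquad\text{and}\qquad \xi|_V>C\delta^2 .
\]
\end{Lem}

\begin{proof}
The plane $V$ is a complex line. Choose the sign of $J$ so that $\sigma\ge0$ on complex lines; $V$ then has its complex orientation. Regard 2-forms as functions on the Grassmannian of oriented planes. The function $\sigma$ vanishes to second order at $V$, and is at least $cd^2$ on a complex line at distance $d$ from $V$, for some $c>0$. Each complex line $\Pi$ of $\Omega+\Xi$ lies within $O(\delta)$ of a complex line of $\Omega$. If the latter has distance $d$ from $V$, then
\[
(\sigma+\xi)|_\Pi\ge cd^2-O(\delta d+\delta^2)+\xi|_V\ge\xi|_V-O(\delta^2).
\]
Now apply \eqref{tame}.
\end{proof}

\subsection{Twisted forms and contact spheres}

Forms with the differential $d_\theta$ will be regarded as forms with values in an oriented flat real line bundle $L$, and $d_\theta$ will be written $d$. On a cover where $L$ has a flat trivialisation, they are ordinary forms which deck transformations multiply by positive constants.

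A triple of 1-forms on an oriented 3-manifold $Y$ is a (positive) \emph{contact sphere} \cite{GG} if $\xi\w d\xi>0$ for each non-trivial constant linear combination $\xi$. Since $(d(e^t\xi))^2=2e^{2t}dt\w\xi\w d\xi$, a contact sphere $\lambda$ gives a definite triple $d(e^t\lambda)$ on $\R\times Y$.

Triples of 1-forms on $Y$ will be written $(\alpha,\beta)$, with $\alpha$ real and $\beta$ complex. Suppose that
\[
\beta=dF-iG\alpha
\]
for complex functions $F,G$. Given $v\in\C$ and $c_0\in\R$, put $P=\Re(\bar vF)$, $Q=\Im(\bar vG)$ and $c=c_0+Q$. Then $\xi=c_0\alpha+\Re(\bar v\beta)=dP+c\alpha$ satisfies
\begin{equation}\label{quad}
\xi\w d\xi=dP\w dQ\w\alpha+c\,dP\w d\alpha+c^2\,\alpha\w d\alpha .
\end{equation}
Denote the three coefficients, divided by a volume form, by $q_0,q_1,q_2$. The triple is a contact sphere if $q_2>0$ and $q_1^2<4q_0q_2$ for all $v\ne0$.

\subsection{Three standard theorems}

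The following results are used in \S\ref{s3}.

\emph{Holonomic approximation} \cite[\S3.1]{EMi}. Let $\mathcal F$ be a section of a 1-jet bundle near a polyhedron of positive codimension. After a $C^0$-small isotopy of the polyhedron, $\mathcal F$ can be $C^0$-approximated near it by a holonomic section. This holds relative to a subpolyhedron near which $\mathcal F$ is already holonomic.

\emph{Convex integration} \cite[\S2.4]{G}, \cite[\S18.4]{EMi}. An open, ample, first-order differential relation satisfies the relative parametric $h$-principle. This applies to the relation ``$d\lambda$ is a framing'' for triples of 1-forms on a 3-manifold, an example due to Gromov. Indeed, a principal subspace fixes one column of a $3\times3$ matrix and leaves the other two free. The relation meets it in the empty set or in a copy of $\mathrm{GL}(2;\R)\times\R^2$, and both components of the latter have full convex hull.

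\emph{Mergelyan's theorem} \cite[Ch.\ II]{Ga}. If $Z\subset\C$ is compact and its complement has finitely many components, then every continuous function on $Z$ which is holomorphic in the interior is a uniform limit of rational functions with poles off $Z$.

\section{Reduction to annular defects}\label{s3}

Throughout this section, the hypotheses of Theorem \ref{rel} are in force. For a complex coordinate $\zeta$, write $\mu=\frac i2d\zeta\w d\bar\zeta$.

\begin{Defn}\label{defect}
A \emph{defect} of a closed $L$-valued triple $\omega$ is an embedded product $\Sigma\times D\subset X\setminus A$, where $\Sigma$ is a compact domain in a Riemann surface and $D\subset\C_\zeta$ is a compact convex neighbourhood of $0$, such that after a constant linear change of the triple:
\begin{enumerate}
\item $\Omega=\omega_2+i\omega_3$ equals $d\zeta\w\kappa$ near $\Sigma\times D$, where $\kappa$ is a nowhere zero $L$-valued holomorphic 1-form near $\Sigma$;
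\item $\omega_1+f\mu$ is positive on complex lines, for some section $f$ of $L$ supported in the interior of $\Sigma\times D$.
\end{enumerate}
The defect is \emph{flat} if $\Sigma$ is the unit disc in $\C_w$ and $\kappa=dw$ in a flat trivialisation of $L$. It is \emph{annular} if $\Sigma$ is an annulus on which $L$ has non-trivial holonomy, and $\Re\kappa(\dot\gamma)>0$ along some embedded core circle $\gamma$.
\end{Defn}

\begin{Prop}\label{flat}
There is a triple $\lambda$, equal to $\lambda^0$ near $A$, such that $d\lambda$ is definite outside finitely many disjoint flat defects.
\end{Prop}

\begin{proof}
\textbf{Step 1: cubes.} Triangulate $X$ so finely that the simplices meeting $A$ lie where the given triple equals $d\lambda^0$. Lift that triple to a section of the bundle of 1-jets of triples of 1-forms, equal to $j^1\lambda^0$ near those simplices, and apply holonomic approximation along the 3-skeleton. After a linear interpolation, this gives a triple $\lambda$ and a definite triple on $X$ which equals $d\lambda$ outside compact subsets of the interiors of finitely many disjoint cubes in $X\setminus A$.

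Trivialise $L$ on one such cube $[0,1]_t\times[0,1]^3_x$. The definite triple restricts to a framing on each slice $\{t\}\times[0,1]^3$. By convex integration with parameter $t$, relative to the boundary, one may alter $\lambda$ so that $\omega=d\lambda$ also restricts to a framing on each slice. Thus $\omega$ has the form \eqref{slice}, with $B+B^T>0$ near the boundary. Hence there is a function $g\ge0$, supported in the interior of the cube, for which $(\omega_i+g\,dt\w e_i)_{i}$ is definite.

\textbf{Step 2: one component at a time.} Choose 1-periodic functions $b_1,b_2,b_3\ge0$ of mean $1$ with disjoint supports, and 1-periodic $G_i$ with $G_i'=1-b_i$. Add $\tau G_i(t/\tau)\,g\,e_i$ to $\lambda_i$. This adds $(1-b_i(t/\tau))\,g\,dt\w e_i+O(\tau)$ to $\omega_i$, and changes the $e_i$ by $O(\tau)$. For small $\tau$, the new triple therefore becomes definite when $b_i(t/\tau)\,g\,dt\w e_i$ is added to $\omega_i$ for each $i$.

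These corrections are supported in finitely many disjoint slabs, each involving a single index $i$. So it suffices to treat the case where $(\omega_1+g\,dt\w e_1,\omega_2,\omega_3)$ is definite for a new compactly supported $g$, making changes only near $\supp g$.

\textbf{Step 3: small boxes.} Let $\phi\in C_c^\infty((-1,1)^3)$ have integer translates summing to $1$, and put $\phi_m(x)=\phi(x/h-m)$ for $m\in\Z^3$ and small $h>0$. Fix a large integer $R$, specified below. For each class $[m]$ modulo $2R+3$, choose a 1-periodic function $b_{[m]}\ge0$ of mean $1$, supported modulo $1$ in the interior of a closed interval $I_{[m]}\subset(0,1)$. Take these intervals to be disjoint, and choose periodic $G_{[m]}$ with $G_{[m]}'=1-b_{[m]}$. With $\tau=h^{3/2}$, add
\[
\sum_m\tau\,G_{[m]}(t/\tau)\,\phi_m\,g\,e_1
\]
to $\lambda_1$. Since $\tau/h\to0$, the new $\omega_1$ plus
\begin{equation}\label{corr}
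\sum_m b_{[m]}(t/\tau)\,\phi_m\,g\,dt\w e_1
\end{equation}
converges uniformly to the old $\omega_1+g\,dt\w e_1$ as $h\to0$.

The form \eqref{corr} is supported in the disjoint boxes $\tau(n+I_{[m]})\times h(m+[-R-1,R+1]^3)$, $n\in\Z$. Consider one which meets $\supp g$, with centre $p$. On it, replace $e_1$ in \eqref{corr} by the constant form $du=e_1(p)$, with an error $O(h)$. The form $\Omega-\Omega(p)$ is closed and of size $O(h)$, so it has a primitive $\pi=O(h^2)$. Subtract $d(c\pi)$ from $\Omega$, where $c$ is supported in the box, has $|dc|=O(1/\tau)$, and equals $1$ near $I'\times h(m+[-R,R]^3)$. Here $I'$ is a closed interval whose interior contains the times in the box at which \eqref{corr} is supported. This changes $\Omega$ by $O(h^{1/2})$ and makes it constant on the smaller box. For small $h$, the resulting triple still becomes definite on adding the modified \eqref{corr} to $\omega_1$.

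Finally, $e_1\w\rho_2=e_1\w\rho_3=0$, so $\Omega(p)$ vanishes on the plane $dt=du=0$. After a linear change of $\omega_2,\omega_3$, it equals $d\zeta\w dw$ for affine complex coordinates centred at $p$, with $\zeta$ a function of $(t,u)$ alone. These coordinate changes may be taken bounded, with bounded inverses, independently of $p$, $h$ and $R$. Thus for suitable constants $C$ and then $R$, the set $\{t\in I',\ |u-u(p)|\le Ch,\ |w|\le Ch\}$ lies in the smaller box and contains the local support of \eqref{corr} in its interior. As $dt\w du$ is a multiple of $\mu$, this set is a flat defect by \eqref{tame}, after rescaling $(w,\zeta)$ and possibly changing the sign of $\omega_1$.
\end{proof}

\begin{Prop}\label{annular}
Proposition \ref{flat} also holds with annular defects in place of flat ones.
\end{Prop}

\begin{proof}
Let $\Delta\times D$ be a flat defect of $\omega=d\lambda$. Since $\theta$ is not exact on the connected manifold $X\setminus A$, there is an embedded circle $\gamma\subset X\setminus A$ with $\int_\gamma\theta\ne0$ which, near the defect, is the real axis in $\{\zeta=0\}$. These circles may be chosen disjoint from each other and from the other defects. All changes below are exact and take place near $\gamma$, away from the defect.

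\textbf{Step 1: arranging that $\Omega\w\Omega=0$ along $\gamma$.} Near the arc of $\gamma$ outside the defect, choose a function $t$ with $t|_\gamma=0$ and $dt\neq0$, and write $\omega$ as in \eqref{slice}. Let $0\le c\le1$ be supported near this arc and away from the defect, and equal to $1$ at those points of $\gamma$ which lie outside the region where $\Omega=d\zeta\w dw$. Choose $G$ with $G(0)=0$, $G'(0)=1$, $-\delta\le G'\le1$ and $|G|\le\delta$. Add $d\big(G(t)\,c\,(I-B)e\big)$ to $\omega$. Up to $O(\delta)$, this replaces $B$ by a convex combination of $B$ and $I$, so $\omega$ stays definite for small $\delta$. Along $\gamma$ it replaces $B$ by exactly $(1-c)B+cI$. By \eqref{slice}, $\Omega\w\Omega=0$ is a linear condition on $B$ which $I$ satisfies. It therefore now holds along all of $\gamma$.

\textbf{Step 2: coordinates.} Let $e^T$ be the holonomy factor of $L$ around $\gamma$. Reversing $w$ and $\zeta$ if necessary, assume $T>0$. For real $w_0\ll0$, let $\mathbb A$ be the quotient of $\{\Re w>w_0\}$ by $w\mapsto w_0+e^T(w-w_0)$. This is an annulus containing $\Delta$, on which $dw$ is an $L$-valued form. Identify $\gamma$ with the real circle of $\mathbb A$, compatibly with the given coordinate near $\Delta$.

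Along $\gamma$, extend $d\zeta$ as $-\iota_{\dot\gamma}\Omega$, and extend $dw$ as a $(1,0)$-form with $dw(\dot\gamma)=1$; the choices for the latter form an affine space. A tubular neighbourhood realising these differentials extends $(w,\zeta)$ to coordinates, with values in $\mathbb A\times\C$, near $(\Delta\times D)\cup\gamma$. The closed form $\Omega-d\zeta\w dw$ vanishes near the defect and at the points of $\gamma$. Integration along normal rays gives it a primitive which vanishes near the defect and vanishes to second order along $\gamma$. Cutting this primitive off close to $\gamma$ gives a $C^0$-small exact change, after which $\Omega=d\zeta\w dw$ on a neighbourhood $U$ of $(\Delta\times D)\cup\gamma$.

\textbf{Step 3: a family of annuli.} Put $Z=\Delta\cup\gamma\subset\mathbb A$. Choose a continuous $j_0:Z\to(0,1]$, equal to $1$ on $\Delta$, such that $(w,j_0(w)\zeta)\in U$ for all $w\in Z$ and $\zeta\in D$. As $\mathbb A$ is conformally a plane domain, Mergelyan's theorem approximates $j_0$ by a function $j$ holomorphic near $Z$. If the approximation is good and $\Sigma$ is a thin annular neighbourhood of $Z$, then $(w,\zeta')\mapsto(w,j(w)\zeta')$ embeds $\Sigma\times D$ in $U$, with $\supp f$ in the interior of the image. One has $\Omega=d\zeta'\w\kappa$ with $\kappa=j\,dw$, and $\Re\kappa(\dot\gamma)>0$. On $\supp f$, the function $j$ is $C^1$-close to $1$, so condition (2) of Definition \ref{defect} persists for $\zeta'$.
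\end{proof}

\section{A twisted contact sphere on the solid cylinder}\label{s4}

This section supplies the model which is inserted along the annuli. Write $z=re^{i\psi}$ and
\[
Y=\{(y,z)\in\R\times\C:\ |y|\le\pi+1,\ |z|\le\sqrt2\},
\]
oriented by $dy\w dr\w d\psi$. Fix a smooth function $0\le b(y)\le1$, equal to $1$ for $|y|\le2$ and supported in $|y|<5/2$.

\begin{Prop}\label{plug}
Let $0<\eta\le1\le M$. For every sufficiently small $\ep>0$ there is a contact sphere $(\alpha,\beta)$ on $Y$ such that, near $\partial Y$,
\[
\alpha=dy+\ep\big(\eta r^2-Mb(y)\big)d\psi,\qquad\beta=dz-iz\alpha .
\]
\end{Prop}

The form $\alpha$ will be a circle-invariant contact form of the kind studied by Lutz \cite{L}. The work lies in finding $\beta$.

\begin{proof}
All constants may depend on $\eta$ and $M$, but not on $\ep$. Put $K=1/(\ep\eta)$.

\textbf{The orbit space.} On $\C_p$ consider
\[
\Phi=1+p+\log p,\qquad u=\Re\Phi,\qquad y=-\Im\Phi,
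\]
using the principal branch. Then $a=dy$ extends to a closed 1-form on $\C\setminus\{0\}$. The function $\Phi$ maps the upper half-plane conformally onto the upper half-plane slit along $(-\infty,0]+i\pi$. Thus the gradient lines of $u$ with $|y|<\pi$ issue from $0$, those with $|y|>\pi$ come from infinity, and the only critical point is $p=-1$, where $u=0$.

Let $S$ be the set $\{|y|\le\pi+1,\ u\le1\}\cup\{0\}$, with its intersection with the unbounded component of $\{u<-1\}$ removed. It is a rectangle with top $u=1$, sides $|y|=\pi+1$ and bottom $u=-1$. Identify it with $[-\pi-1,\pi+1]\times[-1,1]$ by a diffeomorphism which is $(y,u)$ near the top and sides, and whose second component is $u$ near the bottom. Then $Y$ is $S\times S^1_\psi$ with the circles over the bottom collapsed, and $r=\sqrt{1+u}$ near $\partial S$. I use this formula to define $r$ wherever $u\ge-1$.

Near $p=0$ use polar coordinates $e^\Phi=\varrho e^{i\vartheta}$, so that $u=\log\varrho$ and $a=-d\vartheta$. Near $p=-1$ use a holomorphic coordinate $w$ with $u=\Re w^2$ and $a=-d\Im w^2$. Put
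\[
D_0=\{\varrho\le e^{-3}\},\qquad D_1=\{|w|\le 1/2\}.
\]
Let $W=\nabla u$ and let $\mathrm{vol}_S$ be the Euclidean area form, so that $a\w d\phi=(W\phi)\mathrm{vol}_S$ for any function $\phi$. The form $\mathrm{vol}_S\w d\psi$ is a smooth positive volume form on $Y$, and is used to define $q_0,q_1,q_2$ unless stated otherwise.

\textbf{The form $\alpha$.} Let $m$ be a non-decreasing function of $|w|$ which vanishes exactly for $|w|\le1/8$ and equals $1$ for $|w|\ge1/4$. Let $n$ be a non-decreasing function of $\varrho$ which is $0$ for $\varrho\le e^{-2}$ and $1$ for $\varrho\ge e^{-1}$. Extend both by $1$, and put
\[
k=\eta(1+mu)-M\big(1-(1-b(y))\,n\big),\qquad\alpha=a+\ep k\,d\psi .
\]
The second term of $k$ is non-decreasing along $W$, and vanishes on $D_1$ and near the bottom. Moreover $W(mu)=m|\nabla u|^2+uWm$, where $uWm$ is a positive multiple of $m'u^2$. Hence $Wk>0$ outside $\{|w|\le1/8\}$, and
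\begin{equation}\label{kest}
(k-\eta)^2+|dk|^2\le C\,Wk\qquad\text{on }D_1 .
\end{equation}
Outside $D_0$ one has $q_2=\ep Wk$.

Inside $D_0$, modify $\alpha$ to $-A(\varrho)d\vartheta+\ep k(\varrho)d\psi$, leaving it unchanged near $\partial D_0$. Take $A>0$ proportional to $\varrho^2$ near $0$, with $0\le\varrho A'\le2A$. Take $k$ non-decreasing and constant near $0$, with $k'>0$ wherever $\varrho>0$ and $A'=0$. Note that $k\le-1$ on $D_0$. The form $\alpha$ is now smooth on $Y$.

\textbf{The form $\beta$.} Put $\hat u=u+b_1(y)$, where $b_1\ge0$ vanishes for $|y|\le\pi+1/2$ and equals $2$ near the sides. Then $W\hat u=|\nabla u|^2$, and $\hat u\ge1$ on the top and sides. Choose $g:\R\to\R$ with $0\le g'\le1$, such that $g'=1$ on $[-1/3,1/3]$, $g$ is constant on $(-\infty,-1/2]$, and $g=0$ on $[1/2,\infty)$. Choose a non-decreasing $g_1$ which is $0$ on $(-\infty,3/4]$ and $1$ on $[7/8,\infty)$, and put
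\[
\tau=K^{-1}+(1-K^{-1})\,g_1(\hat u).
\]

Next choose $h=|h|e^{i\varphi}$ on $S\setminus\{0,-1\}$, with $e^{i\varphi}$ smooth and $|h|>0$ off the bottom, such that:
\begin{itemize}
\item $h=r$ on $\{\hat u\ge1/2\}$, and $|h|=r$ near the bottom;
\item $h$ is a constant multiple of $\varrho e^{-i\vartheta}$ on $D_0$, and $h=1/w$ on $D_1$;
\item $W|h|>0$ outside $\{|w|<0.55\}$.
\end{itemize}
For $|h|$, start with $r$, replace it on $\{\varrho\le e^{-1/2}\}$ by a suitable increasing function of $\varrho$, and alter it on $\{|w|<0.55\}$. For the phase, start with that of $1/(p(p+1))$. On each of $D_0$, $D_1$ and the contractible set $\{\hat u\ge1/2\}$, the required phase differs from this by a single-valued smooth function, and these functions extend over $S$.

Now define
\[
G=e^{Kg(\hat u)}h\,e^{i\psi},\qquad F=\tau G,\qquad\beta=dF-iG\alpha+j\,F\,\frac{dw}{w},
\]
where $j$ is supported in the interior of $D_1$ and equals $1$ on $\{|w|\le1/4\}$. Near $\partial Y$ one has $F=G=z$, so the boundary conditions hold. The form $\beta$ is smooth over $p=0$ and over the bottom. Smoothness over $w=0$ is shown in Case 4. It remains to check positivity, for which one may take $|v|=1$. Write $N=|G|$.

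\textbf{Case 1: $\hat u\ge1/2$.} Here $P=\tau r\cos\Theta$ and $Q=r\sin\Theta$, with $\Theta=\psi-\arg v$. One has $|k|\le Cr^2$ and $|d\tau|\le C\,W\tau\le C^2$, while $dr\w dk$ is bounded. Direct calculation gives
\begin{align*}
q_0&=\tfrac12\tau\,Wu+r^2(W\tau)\cos^2\Theta+O\big(\ep r^2(W\tau)|\cos\Theta|\big),\\
q_1&=O\big(\ep\,(\tau+r(W\tau)|\cos\Theta|)\big).
\end{align*}
The error term in $q_0$ is at most $\frac12r^2(W\tau)\cos^2\Theta+O(\ep^2)$, and $\tau\ge\ep\eta$. Hence $q_0>0$ and $q_1^2=O(\ep^2q_0)$. Since $q_2\ge\ep/C$, the required inequality holds for small $\ep$.

\textbf{Case 2: $\hat u\le1/2$, outside $D_0\cup D_1$.} Here $F=G/K$. Put $H=\log N$ and $E=1+Kg'(\hat u)$. The conditions on $h$ give, for large $K$,
\[
E+|dH|\le C\,WH,\qquad|dH\w dk|\le CE .
\]
For the first, note that $g'(\hat u)=1$ on $\{|w|\le0.55\}$. For the second, note that near the bottom both $|h|$ and $k$ are functions of $u$. It follows that
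\[
dP\w dQ\w\alpha=\frac{N^2}K\,dH\w(d\psi+d\varphi)\w\alpha,\qquad q_0=\frac{N^2}K\,WH\,(1+O(\ep)),
\]
and $q_1=O(\ep NE/K)$. As $E\le2K$, again $q_1^2=O(\ep^2q_0)$, whereas $q_2\ge\ep/C$. On the axis $r=0$, the quantity $N^2WH$ has a positive limit, so the strict inequality holds there too.

\textbf{Case 3: $D_0$.} Here $F=G/K$, and $G$ is a constant multiple of $\varrho e^{i(\psi-\vartheta)}$. Relative to $d\varrho\w d\vartheta\w d\psi$,
\[
q_0=\frac{N^2(A-\ep k)}{K\varrho},\qquad|q_1|\le\frac NK|A'-\ep k'|,\qquad q_2=\ep(Ak'-kA').
\]
It therefore suffices that
\[
\eta\varrho\,(A'-\ep k')^2<4(A-\ep k)(Ak'-kA').
\]
The left side is at most $2AA'+\ep^2\varrho k'^2$, and the right side is at least $4A(Ak'+A')$. Since $k'$ vanishes near $0$, the inequality holds for $\varrho>0$ and small $\ep$. At $\varrho=0$, relative to a smooth volume form, one has $q_0,q_2>0$ and $q_1=0$.

\textbf{Case 4: $D_1$.} Here $F=G/K$ is a constant multiple of $e^{i\psi+Ku}/w$. Using $du-ia=2w\,dw$ and $K\ep\eta=1$,
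\[
\beta=F\Big(2Kw\,dw+i\big(1-k/\eta\big)d\psi-(1-j)\frac{dw}w\Big).
\]
On $\{|w|\le1/8\}$ put $\psi'=\psi-K\Im w^2$. There $\alpha=\ep\eta\,d\psi'$, and $\beta$ is a constant multiple of $e^{i\psi'}e^{Kw^2}dw$. In particular $\beta$ is smooth, and $\xi\w d\xi$ is a positive multiple of $|v|^2$. So on this disc the quadratic form $(c_0,v)\mapsto\xi\w d\xi$ is positive semi-definite, with kernel $\{v=0\}$.

On $\{1/8<|w|\le1/2\}$ one has $\xi=dP+c\alpha+\xi_1$, where $\xi_1=\Re(\bar vjF\,dw/w)$. Relative to \eqref{quad}, the constant coefficient gains
\[
dP\w d\xi_1+\xi_1\w dQ\w\alpha+\xi_1\w d\xi_1=O(N^2/K).
\]
Indeed $P$ and $\xi_1$ are $O(N/K)$, only derivatives along $S$ cost a factor $K$, and each non-zero term contains either a $\psi$-derivative or the $d\psi$-component $\ep k$ of $\alpha$. By the formula of Case 2, the new constant coefficient is thus at least $N^2/C$.

The linear coefficient becomes $(dP+\xi_1)\w d\alpha+\alpha\w d\xi_1$. Its first term is $O(\ep N|dk|)$. For the second, the relation $(du-ia)\w dw=0$ gives
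\[
\alpha\w(i\,d\psi+K\,du)\w dw=(k/\eta-1)\,d\psi\w du\w dw,
\]
so $\alpha\w d\xi_1=O\big(\ep N(|k-\eta|+\ep|dj|)\big)$. By \eqref{kest}, and since $Wk>0$ on $\supp dj$, the linear coefficient is $O(\ep N\sqrt{Wk})$. The quadratic coefficient is still $\ep Wk$. The discriminant is therefore negative for small $\ep$.

\textbf{Conclusion.} Fix a small $\ep$. The quadratic form $\xi\w d\xi$ is positive definite except over $\{|w|\le1/8\}$, where its kernel is spanned by $\alpha$. This degeneracy is removed as for confoliations \cite{ET}. Let $a_1$ be a 1-form supported in the interior of $D_1$, with $da_1>0$ on $\{|w|\le1/8\}$. Replace $\alpha$ by $\alpha+\delta a_1$, leaving $\beta$ unchanged. On the kernel, the derivative of the quadratic form at $\delta=0$ is $\ep\eta\,d\psi\w da_1>0$. By compactness, the form is positive definite everywhere for small $\delta>0$.
\end{proof}

\section{Removal of annular defects}\label{s5}

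In view of Proposition \ref{annular}, Theorem \ref{rel} follows on applying the next result to each defect.

\begin{Prop}\label{remove}
Let $\Sigma\times D$ be an annular defect of $\omega$. There is an $L$-valued triple $\lambda$, supported in the interior of $\Sigma\times D$, such that $\omega+d\lambda$ is definite on $\Sigma\times D$.
\end{Prop}

\begin{proof}
\textbf{Step 1: coordinates and constants.} Write the infinite cyclic cover of $\Sigma$ as $\R_x\times[-6,6]_y$, oriented by $dx\w dy$. Arrange that $x\mapsto x+1$ multiplies $L$-valued forms by $e^T>1$, and that $\supp f\subset\{|y|<2\}$. For $p\in D$, the restriction of $\omega_1$ to $\Sigma\times\{p\}$ is $\sigma_p=S_p\,dx\w dy$ with $S_p>0$. Put
\[
t_p=\log\int_{-\infty}^xS_p(x',y)\,dx'.
\]
Then $(t_p,y)$ are coordinates on the cover, $e^{t_p}$ is a section of $L$, and $\sigma_p=d(e^{t_p}dy)$.

Both $\kappa$ and $e^{t_p}(dt_p+i\,dy)$ are orientation-preserving isomorphisms $T\Sigma\to L\otimes\C$. Both give the tangent of a core circle winding number zero. So they are joined by a path $\kappa_{p,s}$, $s\in[0,1]$, of such isomorphisms, smooth in $p$, with $\kappa_{p,0}=\kappa$.

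Fix metrics on $\Sigma\times D$ and $L$. Choose $\delta>0$ so that every 2-form within $2\delta$ of $\omega_1+f\mu$ is positive on complex lines. Choose $0<\eta\le1\le M$ such that, for all $p$,
\[
|5\eta e^{t_p}\mu|\le\delta,\qquad f(\cdot,p)\le Mb(y)e^{t_p}.
\]
Let $0\le c(y)\le1$ equal $1$ for $|y|\le5$ and have support in $|y|<6$. Define sections of $L$ over $\Sigma$ by
\[
f_p=f(\cdot,p)-5\eta\,c(y)\,e^{t_p}.
\]
All estimates below are uniform in $p$.

\textbf{Step 2: concentration on finitely many annuli.} Let $\phi\ge0$ be a compactly supported function on $\C$ which vanishes near $0$ and whose $\Z^2$-translates sum to $1$. As $\int\phi\mu=1$, there is a 1-form $\nu$ on $\C\setminus\{0\}$, with bounded support, such that $d\nu=\phi\mu$ and $\nu=-\frac1{2\pi}d\arg\zeta$ near $0$. For small $\ell>0$, put
\[
\ep=\ell^2/2\pi,\qquad r_0=\ell^{3/2},\qquad\text{so that}\qquad r_0^2\ll\ep\ll r_0\ll\ell .
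\]
Let $\phi_p$ and $\nu_p$ be the pullbacks of $\phi$ and $\ell^2\nu$ under $\zeta\mapsto(\zeta-p)/\ell$. From now on, $p$ runs over the points of $\ell\Z^2$ in a fixed compact subset of $\operatorname{int}D$ which is a neighbourhood of the projection of $\supp f$. Away from the annuli $\Sigma\times\{p\}$, consider
\[
\omega_1'=\omega_1+\sum_pd(f_p\nu_p)=\omega_1+\sum_p\phi_pf_p\,\mu+\sum_pdf_p\w\nu_p .
\]
The first sum on the right is within $\delta+O(\ell)$ of $f\mu$. The supports of the $\nu_p$ have bounded overlap, and $|\nu_p|\le C\ep/|\zeta-p|$. So for small $\ell$, the triple $(\omega_1',\Omega)$ is definite wherever $|\zeta-p|\ge r_0$ for all $p$.

\textbf{Step 3: filling in.} Fix $p$, write $t=t_p$, and put $z=re^{i\psi}=(\zeta-p)/r_0$. Then $\Omega=r_0\,d(z\kappa)$. Define
\[
N=\{(y,z)\in Y\}\cong(\R_t/T\Z)\times Y,\qquad E=\{|y|\le5,\ r\le R\}.
\]
For $R$ large, there is a function $0\le s(y,r)\le1$, equal to $1$ near $N$, supported in the interior of $E$ and independent of $r$ for $r\le2$, with $|r\,\partial_rs|$ as small as desired. The form $d(z\kappa_{p,s})$ vanishes on the $z$-planes. Wedge products of its real and imaginary parts therefore depend only on its mixed component, which is $dz\w\kappa_{p,s}+O(|r\,\partial_rs|)$. Fix $R$ and $s$, independently of $p$ and $\ell$, so that $d(z\kappa_{p,s})$ is a positive pair.

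Choose $n(r)\le4$ with $n=r^2$ for $r\le3/2$ and $n'>0$ for $r>0$. Choose a non-decreasing $g(r)$ which is $0$ for $r\le R$ and $1$ for $r\ge R+1$. Put
\[
k=(1-g)\,e^t\big(\eta\,c(y)\,n(r)-Mb(y)\big)-g\,f_p .
\]
The choice of $M$ gives $\partial_rk\ge0$. Moreover $\partial_rk\ge r/C$ on $E$, and $k\,d\psi$ is smooth near the closure of the complement of $N$.

For small $\ell$, one has $\phi_p=0$ and $\nu_p=-\ep\,d\psi$ on $\{r\le R+2\}$. On this set
\[
\omega_1^p=\omega_1+\sum_{q\neq p}d(f_q\nu_q)
\]
is smooth, closed and uniformly bounded in the original metric, and it restricts to $\sigma_\zeta$ on each $\Sigma\times\{\zeta\}$. Radial integration gives $\omega_1^p=\sigma_p+d\pi$. In the rescaled coordinate $z$, both $\pi$ and $d\pi$ are $O(r_0)$, and their restrictions to the $z$-planes are $O(r_0^2)$.

On $\{r\le R+2\}\setminus N$, define
\[
\tilde\omega_1=\sigma_p+d\big((1-s)\pi+\ep k\,d\psi\big),\qquad\tilde\Omega=r_0\,d\big(z\kappa_{p,s}+i\ep szk\,d\psi\big).
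\]
On $N$, take $(\alpha,\beta)$ from Proposition \ref{plug} and define
\[
\tilde\omega_1=d(e^t\alpha),\qquad\tilde\Omega=r_0\,d\big(d(e^tz)-e^t\beta\big)=-r_0\,d(e^t\beta).
\]
Near $\partial N$ one has $s=1$, and the boundary conditions of Proposition \ref{plug} read
\[
e^t\alpha=e^tdy+\ep k\,d\psi,\qquad d(e^tz)-e^t\beta=z\kappa_{p,1}+i\ep zk\,d\psi .
\]
For $r\ge R+1$ one has $s=0$ and $\ep k\,d\psi=f_p\nu_p$. Near $\partial\Sigma$, the functions $s$, $k$ and $f_q$ all vanish. Thus the formulae agree at the level of primitives. Applying them for every $p$, and using $(\omega_1',\Omega)$ elsewhere, gives a smooth triple $\omega+d\lambda$ with $\lambda$ supported in the interior of $\Sigma\times D$.

\textbf{Step 4: definiteness.} By Step 2, only the sets $\{r\le R+2\}$ remain to be checked. On $N$, the triple is the cone over a contact sphere, with two of its components multiplied by $-r_0$. It is therefore definite.

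On $E\setminus N$, work in the coordinate $z$. Apply Lemma \ref{degen} to $\sigma_p$ and $d(z\kappa_{p,s})$, with $V$ the $z$-plane. These data range over a compact family independent of $\ell$. The perturbations $\tilde\omega_1-\sigma_p$ and $r_0^{-1}\tilde\Omega-d(z\kappa_{p,s})$ are $O(r_0)$, while
\[
\tilde\omega_1|_V\ge\ep/C-Cr_0^2 .
\]
Since $r_0^2\ll\ep$, the triple is definite for small $\ell$.

Outside $E$, one has $\tilde\Omega=\Omega$ and
\[
\tilde\omega_1=\omega_1^p+\ep\,\partial_rk\,dr\w d\psi+\ep\,d_\Sigma k\w d\psi .
\]
In the original metric, the first term is within $\delta+O(\ell)$ of $\omega_1+f\mu$. The second is non-negative on complex lines. The third is $O(\ep/r_0)$, because $|d_\Sigma k|\le C\min(r^2,1)$ outside $E$. So $\tilde\omega_1$ is positive on complex lines for small $\ell$, and \eqref{tame} completes the proof.
\end{proof}

\section{Topological consequences}\label{s6}

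\begin{proof}[Proof of Theorem \ref{main}]
Fix a Riemannian metric on $X$. A definite triple projects to a trivialisation of $\Lambda^+T^*X$, and any such trivialisation is a definite triple. This bundle has $w_2=w_2(X)$ and $p_1=2\chi(X)+3\sign(X)$, so the stated conditions are necessary.

Conversely, assume them. The positive spinor bundle of any spin structure has $c_2=-\frac14(2\chi(X)+3\sign(X))=0$. Since $\mathrm{SU}(2)$-bundles over $X$ are classified by $c_2$, it is trivial, and hence so is its adjoint bundle $\Lambda^+T^*X$. Theorem \ref{rel} with $A=\emptyset$ now gives a definite triple $d_\theta\lambda$. If $\omega^0$ is any $d_\theta$-closed triple, then $\omega^0+C\,d_\theta\lambda$ is definite for large $C$ and represents the same classes as $\omega^0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
The conditions $w_2=0$ and $2\chi+3\sign=0$ are necessary for any definite triple, and Theorem \ref{main} shows that they suffice when $b_1>0$. If $b_1=0$, the Lee form is exact, so the triple can be rescaled to a hypersymplectic one. By \cite{O}, a hypersymplectic triple on a closed, connected, oriented 4-manifold deforms, after linear normalisation, to a hyperk\"ahler triple. A closed hyperk\"ahler 4-manifold with $b_1=0$ is a K3 surface, and every K3 surface is hyperk\"ahler.
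\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
Every finitely presented group is the fundamental group of a closed spin 4-manifold. For such a manifold, $\sign$ is divisible by $8$ and $\chi$ is even, so $2\chi+3\sign$ is divisible by $4$. Connected sum with $S^2\times S^2$ raises this number by $4$, and connected sum with a K3 surface lowers it by $4$. Neither operation affects the fundamental group or the spin condition. Hence the number can be made zero, and Theorem \ref{main} applies because $b_1>0$.
\end{proof}

\begin{Exs}
On each of the following manifolds, every non-exact closed 1-form is the Lee form of a locally conformally hypersymplectic triple.
\begin{enumerate}
\item Any closed, connected, parallelisable 4-manifold. This includes $S^1\times Y$ for every closed, connected, oriented 3-manifold $Y$, and $\#^k(S^1\times S^3)\,\#\,\#^{k-1}(S^2\times S^2)$ for every $k\ge1$.
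\item $K3\,\#\,(S^2\times S^2)\,\#\,(S^1\times S^3)$. This has Euler characteristic $24$, so it does not fibre over the circle, and every Lee form on it has zeros.
\end{enumerate}
\end{Exs}

\end{document}
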